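# Teleportation with a noisy source: an exact threshold and the absence of an optimal protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the teleportation of a qubit that is disturbed by noise before it reaches the sender. For every source noise and every two-qubit resource we decide in closed form whether the classical fidelity can be beaten, and we find the optimal fidelity for all Bell-diagonal resources. We then show that an optimal protocol need not exist. Unless the source noise is isotropic or forbids any quantum advantage, there is an open set of resources for which every terminating protocol can be strictly improved.

***Introduction.*** Teleportation [1] turns shared entanglement and classical messages into a quantum channel. When the shared state is imperfect, one asks which local operations and classical communication (LOCC) make the best use of it. For a noiseless source of qubits the answer is complete. The Horodeckis [2] reduced the question to maximizing the singlet fraction by LOCC. Verstraete and Verschelde (VV) [3] solved that problem for every two-qubit resource: one local filter and one-way communication are optimal, and every entangled state beats the classical fidelity.

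Taketani, de Melo and de Matos Filho [4] observed that the state to be sent is noisy as well. They expressed the best fidelity as a maximum over LOCC, which they left unevaluated, and studied a restricted family of protocols. Related work varies the input ensemble for a fixed type of protocol [5]. This leaves open which resources are useful, how large the maximum is, and whether it exists at all.

The last question is a real one, because LOCC is not closed [6]. Infinitely many rounds are needed for random distillation from three-party states [7,8] and for certain two-qubit instruments [6,9]. Bipartite state conversions can need many rounds when the dimension grows with the number of rounds [10]. To our knowledge, no such effect was known for the fidelity of teleporting one qubit with one pair.

Here we determine all useful two-qubit resources and evaluate the optimum for Bell-diagonal ones. Our main result then identifies exactly the source noises for which every resource has an optimal protocol. It shows that the VV theorem fails under any partial dephasing or amplitude damping of the source, however weak, and that no finite number of additional rounds restores it.

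Throughout, a *protocol* is a trace-preserving LOCC procedure that terminates with probability one. It may use arbitrary local ancillas and countably many outcomes per step, and its number of rounds need not be bounded.

***Optimal fidelity.*** A uniformly random pure qubit passes through a channel $\Lambda$ and is handed to Alice, who shares a two-qubit state $\chi$ with Bob. A protocol induces a channel $\Phi$ from her input to his output. Let $\bar f$ be the average fidelity of the output with the original pure state, and $\bar f_{\sup}$ its supremum over protocols. On Bloch vectors, $\Lambda$ and $\Phi$ are affine maps with linear parts $M$ and $N$. Averaging over the sphere gives

$$\bar f=\tfrac12+\tfrac16\operatorname{tr}(NM).\tag{1}$$

Proper rotations on both sides bring $M$ to $\operatorname{diag}(m_1,m_2,m_3)$ with $m_1\ge m_2\ge|m_3|$. We call these numbers its signed singular values. If a real matrix $T$ has signed singular values $t$, then [11]

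$$\max_{O,O'\in SO(3)}\operatorname{tr}(OTO'M)=m\cdot t.\tag{2}$$

For a positive two-qubit operator $\rho$, take $T_{ij}=\operatorname{Tr}[\rho\,\sigma_i^T\otimes\sigma_j]$, so that $T$ is the identity for $|\phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Define the *gain*

$$G(\rho)=m\cdot t(\rho)-m_1\operatorname{Tr}\rho.\tag{3}$$

By (2), $G$ is a maximum of linear functionals, so it is continuous, homogeneous and subadditive. It is invariant under local unitaries. It vanishes on pure product states and is therefore nonpositive on separable ones.

We now argue as in Ref. [2]. Running a protocol on half of a locally prepared $|\phi\rangle$ converts $\chi$ into a state with $T=N^T$, for which $\operatorname{tr}(NM)\le m\cdot t$. Conversely, the standard teleportation protocol (STP) with a resource $\rho$ has $N=\operatorname{diag}(T_{11},T_{22},T_{33})$ [12]. With suitable rotations of the resource, input and output, it achieves $\operatorname{tr}(NM)=m\cdot t(\rho)$. Hence

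$$\bar f_{\sup}=\tfrac12+\tfrac16\,[m_1+\mathcal G(\chi)],\qquad \mathcal G(\rho)=\sup_\Omega G(\Omega[\rho]),\tag{4}$$

where $\Omega$ runs over protocols with a two-qubit output. One supremum is attained exactly when the other is. Truncating a protocol shows that finite-round $\Omega$ give the same supremum. Without entanglement $\mathcal G=0$, so the classical fidelity is $f_{\rm cl}=\frac12+\frac16m_1$.

***Protocol trees.*** We analyze $\mathcal G$ through a separately concave value function, a device from the classical theory of interactive protocols [13,14]. Fix a two-qubit state $\omega$. For positive $2\times2$ matrices $a,b$ let

$$\omega_{a,b}=(\sqrt a\otimes\sqrt b)\,\omega\,(\sqrt a\otimes\sqrt b),\qquad g(a,b)=\max\{0,G(\omega_{a,b})\},\qquad V(a,b)=\mathcal G(\omega_{a,b}).$$

The parties may keep their state or replace it by a pure product state, so $V\ge g$. If $a$ or $b$ is singular, $\omega_{a,b}$ is separable and $V=0$.

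The function $V$ is homogeneous of degree one in each argument. It is also superadditive in each. Indeed, for invertible $a=a_1+a_2$, Alice can measure with Kraus operators $\sqrt{a_k}\,a^{-1/2}$. The parties then treat each outcome separately and rotate each final $T$ to its ordered diagonal form, so that the gains add. Thus $V$ is concave and nondecreasing in each argument. In particular, if $V$ is positive somewhere, it is positive at every invertible pair.

Refine a protocol acting on $\omega_{a_0,b_0}$ so that each outcome has a single Kraus operator, and omit vanishing operators. The histories form a tree. Label each node by $(A^\dagger A,B^\dagger B)$, where $A\otimes B$ is the accumulated Kraus operator, including $\sqrt{a_0}\otimes\sqrt{b_0}$. A move of Alice splits $a$ into a sum and keeps $b$, and a move of Bob does the reverse. The state at a leaf equals $\omega_{a,b}$ up to local unitaries. Therefore

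$$G(\Omega[\omega_{a_0,b_0}])\le\sum_{\rm leaves}g\le\sum_{\rm leaves}V\le V(a_0,b_0).\tag{5}$$

In an optimal protocol these are equalities, so $V=g$ at every leaf and $V$ is additive at every move. If the protocol has finitely many rounds, or if $\omega$ has full rank, conservation of probability gives

$$\sum_{\rm leaves}a\otimes b=a_0\otimes b_0.\tag{6}$$

***Threshold for a quantum advantage.*** Let $\tilde\rho=(\sigma_2\otimes\sigma_2)\rho^T(\sigma_2\otimes\sigma_2)$. Let $\lambda_1\ge\dots\ge\lambda_4$ be the singular values of $\sqrt\rho\sqrt{\tilde\rho}$, and $C=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$ the concurrence [15].

The operator $(\rho+\tilde\rho)/2$ has the same $T$ as $\rho$ and vanishing Bloch vectors, so it is Bell diagonal up to local unitaries. Its eigenvalues $q_1\ge\dots\ge q_4$ satisfy

$$t_1=q_1+q_2-q_3-q_4,\qquad t_2=q_1-q_2+q_3-q_4,\qquad t_3=q_1-q_2-q_3+q_4 .$$

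Consequently

$$G(\rho)=(m_2+m_3)(q_1-q_2-q_3-q_4)-2(m_1-m_2)q_3-2(m_1-m_3)q_4.\tag{7}$$

Convexity of the concurrence gives $q_1-q_2-q_3-q_4\le C(\rho)$. The inequality $2s_j(AB^\dagger)\le s_j(A^\dagger A+B^\dagger B)$ for ordered singular values [16] gives $\lambda_j\le q_j$. Hence

$$G(\rho)\le\Delta(\rho):=(m_2+m_3)\,C-2(m_1-m_2)\lambda_3-2(m_1-m_3)\lambda_4.\tag{8}$$

For $m_3\ge0$, this also follows from the variational formulas of Verstraete, Dehaene and De Moor [17], whose normal form we use below.

A filter $A\otimes B$ multiplies each $\lambda_j$ by $|\det A\det B|$ [17]. Taking $\omega=\chi$, we obtain

$$g(a,b)\le\sqrt{\det a\det b}\,\max\{0,\Delta(\chi)\}\le\tfrac14\operatorname{Tr}(a\otimes b)\max\{0,\Delta(\chi)\}.$$

Equations (5) and (6) with $a_0=b_0=\mathbb 1$ then give $\mathcal G(\chi)\le\max\{0,\Delta(\chi)\}$.

Conversely, suppose $\Delta(\chi)>0$, so that $C>0$. On the closure of the orbit of $\chi$ under filters of unit determinant, the trace attains its minimum at some $\rho_*$. Stationarity makes both Bloch vectors of $\rho_*$ vanish. Then $\rho_*=\tilde\rho_*$ and $q_j=\lambda_j(\chi)$, so $G(\rho_*)=\Delta(\chi)$. By continuity some filter has positive gain, and so $\mathcal G(\chi)>0$.

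This proves our first result. *For every source noise and every two-qubit resource,*

$$\bar f_{\sup}>f_{\rm cl}\iff\Delta(\chi)>0,\qquad \bar f_{\sup}\le f_{\rm cl}+\tfrac16\max\{0,\Delta(\chi)\}.\tag{9}$$

*If $\chi$ has maximally mixed marginals, the bound is attained by the rotated STP or by a classical protocol, and*

$$\bar f_{\sup}=\tfrac12+\tfrac16\max\{m_1,\ m\cdot t(\chi)\}.\tag{10}$$

The second statement holds because $q_j=\lambda_j$ for such states.

***Optimal protocols with a failure branch.*** Call a node *singular* if $a$ or $b$ has rank one. At such a node the entanglement has been lost, as happens when a filter fails. We now show that one singular node, at any depth of an optimal protocol, imposes a condition on the root. We assume $V(a_0,b_0)>0$.

First, $V$ has unique tangents at every invertible pair. (For similar regularity of envelopes, see Ref. [18].) As a supremum of uniformly bounded linear functionals, $\mathcal G$ is convex and Lipschitz. For Hermitian $h$, the operator $\omega_{a+\epsilon h,b}$ is smooth in $\epsilon$, so

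$$V(a+\epsilon h,b)+V(a-\epsilon h,b)\ge2V(a,b)-O(\epsilon^2).$$

The one-sided derivatives of the concave function $V(\cdot,b)$ therefore agree in every direction. By homogeneity, there is a *unique* Hermitian matrix $X$ such that

$$V(a',b)\le\operatorname{Tr}(Xa')\quad\text{for all }a'\ge0,\ \text{with equality at }a'=a.\tag{11}$$

It is positive semidefinite, and we call it Alice's gradient. Bob's gradient is defined in the same way.

Second, a singular gradient yields a global bound. Suppose that $X=k|\alpha\rangle\langle\alpha|$ at $(a,b)$, with $\alpha$ a unit vector, and set

$$U(b')=\lim_{\ell\to\infty}V\big(|\alpha\rangle\langle\alpha|+\ell\,|\alpha^\perp\rangle\langle\alpha^\perp|,\ b'\big).$$

This is an increasing limit of concave, homogeneous, nondecreasing functions. By (11), $U(b)\le k$, and since $b$ is invertible, $U$ is finite everywhere.

For any $\epsilon>0$, every $a'$ lies below $(\langle\alpha|a'|\alpha\rangle+\epsilon)(|\alpha\rangle\langle\alpha|+\ell|\alpha^\perp\rangle\langle\alpha^\perp|)$ for large $\ell$. Thus $V(a',b')\le\langle\alpha|a'|\alpha\rangle\,U(b')$. Equality holds at $(a,b)$, because $V(a,b)=k\langle\alpha|a|\alpha\rangle$. Taking a supporting functional $Z\ge0$ of $U$ at $b$, we get

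$$V(a',b')\le Y(a',b'):=\langle\alpha|a'|\alpha\rangle\operatorname{Tr}(Zb')\quad\text{everywhere, with equality at }(a,b).\tag{12}$$

The same holds with the parties exchanged.

Third, equality in (12) travels up an optimal tree. Consider a move of Alice at an invertible node. Since $V$ is additive there, her gradient gives equality in (11) at every child. Suppose $Y=V$ at an invertible child $(a,b)$. Then both $Y(\cdot,b)$ and the parent's gradient support $V(\cdot,b)$ at $a$. By uniqueness they coincide, so $Y=V$ at the parent. Moves of Bob are treated alike.

Now take a singular node whose ancestors are all invertible, produced, say, by Alice. Equality in (11) at this node reads $\operatorname{Tr}(Xa')=0$ with $a'\neq0$, so the parent's gradient is singular. The bound (12) is therefore tight at the parent, and by induction at the root. Uniqueness then makes Alice's gradient at the root proportional to $|\alpha\rangle\langle\alpha|$.

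We conclude: *if an optimal protocol has a singular node, then one of the two gradients at the root is singular.*

***Resources with no optimal protocol.*** Assume from now on that $m_1>m_3$ and $m_2+m_3>0$. We construct resources for which an optimal protocol would need a singular node, although both gradients at the root are invertible.

Take the Werner state $\omega=W_s=s|\phi\rangle\langle\phi|+(1-s)\mathbb 1/4$, and define

$$\kappa=s(m_2+m_3),\qquad \beta=m_1(1-s),\qquad \nu=\tfrac1{16}(m_1+m_3)\,s(1-s^2).$$

Note that $G(W_s)=\kappa-\beta$ and $4\nu\le\beta$. Choose $s<1$ with

$$0<\kappa-\beta<\tfrac{2}{25}\,\nu.\tag{13}$$

This holds on an open interval just above $s=m_1/(m_1+m_2+m_3)$. The resource is $\chi\propto\omega_{a_0,b_0}$, where

$$a_0=\mathbb 1+\xi_0\sigma_3,\qquad b_0=\mathbb 1+\eta_0\sigma_3,\qquad \tfrac7{10}<\xi_0,\eta_0<1,\qquad|\xi_0-\eta_0|\ge\tfrac15.\tag{14}$$

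Since $G(W_s)>0$, the function $V$ is positive at every invertible pair.

We parametrize pairs, up to scale, as $a=\mathbb 1+x\cdot\sigma^T$ and $b=\mathbb 1+y\cdot\sigma$ with $|x|,|y|\le1$, and write $G(x,y)$ and $g(x,y)$. By (6), the scale factors of the leaves form a probability distribution, whose expectation we denote by $\mathbb E$. Any function that is affine in $x$ and in $y$ separately has expectation equal to its value at the root.

*a) A bound on the gain.* Put $\delta_x=\sqrt{1-|x|^2}$, $D=\delta_x\delta_y$, $c=x\cdot y$ and $P_x=(\delta_x^2\mathbb 1+xx^T)^{1/2}$. Since $\sqrt b\,\sigma_j\sqrt b=y_j\mathbb 1+(P_y\sigma)_j$, the operator $\omega_{a,b}$ has trace $p=1+sc$ and

$$T=xy^T+sP_xP_y .$$

In particular, $G(x,y)=G(y,x)$. On the normal to a plane containing $x$ and $y$, the matrix $T$ acts as $sD$. Using $P_xx=x$, its block $T_\parallel$ in that plane satisfies

$$\det T_\parallel=sD(s+c),\qquad\operatorname{tr}(T_\parallel^TT_\parallel)=(s+c)^2+s^2D^2+(1-s^2)|x\times y|^2 .$$

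By (7), $G>0$ implies $t_3>0$, and hence $D>0$ and $s+c>0$. Assume these last two conditions. The singular values $t_\pm$ of the block obey

$$(t_+^2-s^2D^2)(t_-^2-s^2D^2)=-s^2D^2(1-s^2)|x\times y|^2\le0,$$

so $t_2=sD$, $t_1=t_+$ and $t_3=t_-$. Using $|x\times y|^2=(1\pm D)^2-(\delta_x\pm\delta_y)^2-c^2$, we find

$$t_1\pm t_3=\sqrt{(p\pm D)^2-(1-s^2)(\delta_x\pm\delta_y)^2}.\tag{15}$$

We write the gain as

$$G=\tfrac{m_1+m_3}2\,(t_1+t_3-p)+\tfrac{m_1-m_3}2\,(t_1-t_3-p)+m_2sD .$$

Now rotate $y$ towards $x$, keeping both lengths fixed. Only $p$ changes, and it increases. Since $D\le1-|x||y|$, we have $0\le p\pm D\le2$ throughout. By (15), $t_1-t_3-p$ is nondecreasing in $p$. Also, by $(1-z)^{-1/2}-1\ge z/2$,

$$\frac{\partial}{\partial p}(t_1+t_3-p)\ge\frac{(1-s^2)(\delta_x+\delta_y)^2}{2(p+D)^2}\ge\frac{(1-s^2)(\delta_x+\delta_y)^2}{8}.$$

For parallel vectors $t=(s+|x||y|,\,sD,\,sD)$, and so $G=\kappa D-\beta(1-|x||y|)$. Therefore, whenever $G>0$,

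$$G\le\kappa D-\beta(1-|x||y|)-\nu(\delta_x+\delta_y)^2\,(|x||y|-c).\tag{16}$$

*b) An optimal protocol must have a singular node.* We have $(\delta_x+\delta_y)^2\ge4D$, $D\le1$ and $1-|x||y|-D\ge\frac12(|x|-|y|)^2$. If $G>0$, then (16) gives

$$\kappa-\beta>\tfrac\beta2(|x|-|y|)^2+4\nu(|x||y|-c)\ge2\nu|x-y|^2 .$$

By (13),

$$G(x,y)>0\ \Longrightarrow\ |x-y|<\tfrac15.\tag{17}$$

On the other hand, every protocol has $\mathbb E\,x\cdot y=\xi_0\eta_0$, $\mathbb E|x|^2\ge\xi_0^2$ and $\mathbb E|y|^2\ge\eta_0^2$. So $\mathbb E|x-y|^2\ge(\xi_0-\eta_0)^2\ge\frac1{25}$, and some leaf has $g=0$. In an optimal protocol $V=0$ at that leaf, which is therefore singular.

*c) An upper bound near the pole.* Let $K=(\kappa^2-\beta^2)/(2\beta)$. By (13), $0<K\le2(\kappa-\beta)<\frac4{25}\nu$. For $\xi,\eta\in[-1,1]$, put $u=\sqrt{(1-\xi)(1+\eta)}$ and $v=\sqrt{(1+\xi)(1-\eta)}$. Then

$$\kappa\sqrt{(1-\xi^2)(1-\eta^2)}-\beta(1-\xi\eta)=Ku^2-\frac{(\kappa u-\beta v)^2}{2\beta}.\tag{18}$$

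We claim that

$$g(x,y)\le K(1-x_3)(1+y_3)\qquad\text{whenever }y_3\ge\tfrac7{10}.\tag{19}$$

We may assume $G>0$. Then (17) gives $|x|>\frac12$ and $|y|<|x|+\frac15$. Let $\hat x,\hat y$ be the unit vectors along $x,y$, and set $e=(1-|x|)\,|y|\,(1-\hat x\cdot\hat y)\ge0$. Equations (16) and (18), with $(\delta_x+\delta_y)^2\ge1-|x|^2$, yield

$$G\le K(1-|x|)(1+|y|)-\nu|x|(1+|x|)\,e .$$

The triangle inequality gives $1-\hat y_3\le2(1-\hat x_3)+2(1-\hat x\cdot\hat y)$. Hence

$$\begin{aligned}(1-x_3)(1+y_3)-(1-|x|)(1+|y|)&=|x|(1-\hat x_3)(1+y_3)-(1-|x|)|y|(1-\hat y_3)\\&\ge(1-\hat x_3)\big[\,|x|(1+y_3)-2(1-|x|)|y|\,\big]-2e.\end{aligned}$$

The bracket is positive, since $2(1-|x|)|y|\le|y|<1.4|x|$ and $1+y_3\ge1.7$. Finally, $2K<\frac34\nu<\nu|x|(1+|x|)$. Combining these inequalities proves (19).

*d) A lower bound on the axis.* Define $\theta>0$ by $e^{2\theta}=\kappa/\beta$. Consider the curve

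$$x=(0,0,\xi),\quad y=(0,0,\eta),\qquad \xi=\tanh(\tau+\theta),\quad\eta=\tanh(\tau-\theta),\qquad\tau\in\mathbb R .$$

On it, $\kappa u=\beta v$ and $T=\operatorname{diag}(sD,sD,s+\xi\eta)$. Pairing $m_1$ with the last entry in (2), and using (18), gives

$$g\ge K(1-\xi)(1+\eta),\qquad\text{with strict inequality at }\tau=0.\tag{20}$$

For the strictness, note that $\eta=-\xi\ne0$ at $\tau=0$. Pairing the last entry with $m_3$ instead adds $(m_1-m_3)(1-s)\xi^2>0$. This is the only place where $m_1>m_3$ is used.

*e) Both gradients at the root are invertible.* Suppose that one is singular. Then there is a bound $Y\ge V\ge g$ of the product form (12) that is tight at the root, and its two factors are proportional to the two gradients. The state $W_s$ and the root are invariant under $\sigma_3\otimes\sigma_3$, so by uniqueness both gradients are diagonal. Thus

$$Y=\sum_{i,j=\pm}k_{ij}\,(1+i\,x_3)(1+j\,y_3),$$

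where the nonnegative matrix $(k_{ij})$ has a vanishing row or column. Hence $k_{++}k_{--}=0$ and $k_{+-}k_{-+}=0$. Since $g$ and the conditions (14) are symmetric in the two parties, we may assume $k_{+-}=0$.

On the curve of step d), the inequality $Y\ge g$ and (20) give

$$k_{-+}+k_{++}e^{2(\theta+\tau)}+k_{--}e^{2(\theta-\tau)}\ge K ,$$

strictly at $\tau=0$. Letting $\tau\to+\infty$ or $\tau\to-\infty$, according to which coefficient vanishes, shows that $k_{-+}\ge K$. So $Y-K(1-x_3)(1+y_3)$ has nonnegative coefficients, not all zero.

Let $J=(1-x_3)(y_3-\frac7{10})$. We claim that $Y>g$ wherever $J>0$. If $|x_3|,|y_3|<1$, this follows from (19) and the previous sentence about the coefficients. If $x_3=-1$ or $y_3=1$, then $g=0$, while $Y\ge K(1-x_3)(1+y_3)>0$.

For every protocol, $\mathbb EJ$ equals the root value $J_0>0$. Since $J\le1$, the compact set $\{J\ge J_0/2\}$ has probability at least $J_0/2$. On this set, $Y-g\ge\gamma$ for some constant $\gamma>0$. Every protocol thus satisfies

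$$\mathbb E\,g\le\mathbb E\,Y-\tfrac12\gamma J_0=V(a_0,b_0)-\tfrac12\gamma J_0 .$$

By (5), this contradicts the definition of $V$ as a supremum. Both gradients are therefore invertible. Together with step b) and the previous section, this shows that $\chi$ has no optimal protocol.

*f) Stability.* Choose $s'>s$ that also satisfies (13). Every state $\omega'$ near $W_s$ has full rank and positive gain. It can be written as $(s/s')W_{s'}+(1-s/s')\zeta$ with $\zeta$ near $\mathbb 1/4$, and hence separable. By subadditivity, the gain of $\omega'_{a,b}$ is at most $s/s'$ times that of $(W_{s'})_{a,b}$. So (17) and step b) hold for $\omega'$.

As $\omega'\to W_s$, the function $V$ converges pointwise, because $\mathcal G$ is Lipschitz. Gradients of convergent differentiable concave functions converge [19, Theorem 25.7], so both gradients at the root remain invertible. Filtering by $\sqrt{a_0}\otimes\sqrt{b_0}$ and normalizing is a homeomorphism of the state space. Hence no state in a neighborhood of $\chi$ has an optimal protocol.

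Two cases were excluded. If $m_2+m_3=0$, then (9) shows that a classical protocol is always optimal. If $m_1=m_3$, then $G=2m_1(2q_1-1)$ on normalized states, where $q_1$ is the maximal singlet fraction. VV proved that a one-way protocol maximizes this quantity [3]. We have arrived at our main result.

*Every two-qubit resource admits an optimal teleportation protocol if and only if $m_1=m_2=m_3$ or $m_2+m_3=0$. For every other source noise there is a nonempty open set of resources, containing the states (13)–(14), for which no protocol attains $\bar f_{\sup}$.*

***Discussion.*** We compare these results with the two approaches examined in Ref. [4], and then turn to rounds and higher dimensions.

*i) Distillation followed by the STP.* Reference [4] argued that source noise breaks the equivalence between optimal teleportation and distillation followed by the STP. For qubits, Eq. (4) shows that the equivalence survives, provided that the distillation maximizes $G$ and the STP is suitably rotated.

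What is lost is the usefulness of all entanglement. If $m_1>m_3$, Werner states with $\frac13<s\le m_1/(m_1+m_2+m_3)$ are entangled, yet by (9) no protocol using them beats $f_{\rm cl}$. A similar gap was noticed for nonuniform pure inputs and the STP [5]. By contrast, every entangled state of rank at most two has $\lambda_3=\lambda_4=0$ and is useful whenever $m_2+m_3>0$.

*ii) Bell measurements and unitary corrections.* Suppose that Alice measures in a maximally entangled basis and Bob applies a unitary. Each outcome contributes $\frac14OT^TO'$ to $N$, with $O,O'\in SO(3)$. By (2), the optimum in this class, computed numerically in Ref. [4], is exactly $\frac12+\frac16m\cdot t(\chi)$, and a rotated STP attains it.

By (10), for a Bell pair subjected to local unital noise, the better of this protocol and the classical one is optimal among *all* protocols. For instance, if all three qubits suffer bit flips with probability $(1-\ell)/2$, where $0\le\ell\le1$, then $\bar f_{\sup}=(2+\ell^3)/3$.

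*iii) Rounds of communication.* Dephasing has $m=(1,\ell,\ell)$ and amplitude damping has $m=(\ell,\ell,\ell^2)$. Both lead to resources without an optimal protocol for every $0<\ell<1$. As an explicit case, take a source with bit-flip probability $1/4$, and the Werner state with $s=0.501$ filtered by $\operatorname{diag}(6,1)\otimes\operatorname{diag}(5,2)$. Then $\kappa-\beta=0.002$, $\frac2{25}\nu>0.0028$, $\xi_0=35/37$ and $\eta_0=21/29$, so (13) and (14) hold.

The $r$-round LOCC channels form a compact set [6]. For these resources the best $r$-round fidelity therefore lies strictly below $\bar f_{\sup}$ for every $r$, and further rounds always eventually raise it. It also follows that the set of two-qubit states reachable from one such state by terminating protocols is not closed. A classical analogue is the information cost of the AND function, which no finite protocol attains [14,20].

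*iv) Higher dimensions.* For $n>2$, let $\Pi$ project onto $|0\rangle$ and $|1\rangle$, and take the source

$$\Lambda_n[\rho]=\Lambda[\Pi\rho\Pi]+\sum_{k=2}^{n-1}\langle k|\rho|k\rangle\,|k\rangle\langle k| ,$$

with $\chi$ embedded in $\mathbb C^n\otimes\mathbb C^n$. The average fidelity is $(nF+1)/(n+1)$ [2], where

$$n^2F=\sum_{i,j<2}\langle i|\Phi\circ\Lambda\big[|i\rangle\langle j|\big]|j\rangle+\sum_{k\ge2}\langle k|\Phi\big[|k\rangle\langle k|\big]|k\rangle .$$

The second sum is at most $n-2$. The first cannot decrease if Bob replaces any output outside $\Pi$ by $|0\rangle$, which gives a qubit protocol. Both bounds are approached together if Alice tests $\Pi$ and sends the other levels classically. An optimal protocol for $\Lambda_n$ would thus give one for $\Lambda$. The maximum in the general formula of Ref. [4] can therefore fail to exist in every dimension.

***Conclusions.*** For a noisy qubit source, one explicit inequality decides whether a two-qubit resource is useful, and it gives the exact optimum for Bell-diagonal resources. For anisotropic noise that permits a quantum advantage, the best fidelity can be a limit that no terminating protocol reaches, already for one qubit and one shared pair.

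We have not obtained $\bar f_{\sup}$ in closed form for general resources, nor the rate at which additional rounds approach it. Our examples lie near the threshold (9), so their advantage over $f_{\rm cl}$ is small. The argument also does not cover procedures that run forever with positive probability.
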